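# Finding a Long Common Substring in Small Space by Median Splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Nun, Golan, Kociumaka and Kraus showed that a longest common substring of two read-only strings of total length $n$ can be found in $O(s)$ space and $\tilde O(n^2/(sL)+n)$ time, where $L$ is its length. Their proof uses locally consistent parsing, sparse suffix trees, a two-trie optimization algorithm, and runs with their Lyndon roots. We give a short proof that uses none of these. It rests on one quicksort-like recursion, and imports only median selection and the textbook maximal-suffix routine. The algorithm is deterministic and takes $O((n^2/(sL)+n)\log(2s))$ time, which implies both their deterministic and their randomized bound.

## 1. Introduction

We are given two strings $S_1,S_2$ of total length $n$ in read-only memory. We seek a longest common substring (LCS), reported by its length $L$ and a position in each string. The model is the word RAM with $\Theta(\log n)$-bit words, and space means words of working memory. In time bounds, $L$ stands for $\max(L,1)$.

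### Previous results

Suffix trees solve the problem in linear time and space [18, 10]. Starikovskaya and Vildhøj [17] gave a time–space tradeoff, which Kociumaka, Starikovskaya and Vildhøj [12] improved to $O(s)$ space and $O(n^2/s)$ time for all $1\le s\le n$. Ben-Nun, Golan, Kociumaka and Kraus [2, Theorem 1] showed that a long answer can be found faster. For polynomial integer alphabets and all $1\le s\le n$, they use $O(s)$ space and time

$$O\Big(\frac{n^2\log n\,\log^* n}{sL}+n\log n\Big)\quad\text{deterministically, or}\tag{1}$$

$$O\Big(\frac{n^2\log n}{sL}+n\log n\Big)\quad\text{with high probability (Las Vegas).}\tag{2}$$

Their proof rests on the partitioning sets of Birenzwige, Golan and Porat [4]. Kosolobov and Sivukhin [13] later gave a deterministic construction of such sets without the $\log^* n$ loss, given $\Omega(\log^2 n)$ space. It is an intricate combination of deterministic coin tossing and recompression. Related later work [1] also uses partitioning sets and runs. I know of no earlier proof of (1) and (2) that avoids this machinery.

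### What is new

**Theorem.** *For every integer $1\le s\le n$, an LCS can be found deterministically in $O(s)$ space and*
$$O\Big(\Big(\frac{n^2}{sL}+n\Big)\log(2s)\Big)$$
*time. The algorithm accesses letters only through comparisons.*

A deterministic algorithm is in particular Las Vegas, so the theorem implies both (1) and (2). At $s=1$ it also gives the $O(n^2/L)$ bound of [2, Theorem 2], which has a separate algorithm there.

The main contribution is the proof. The approach of [2] builds one sparse set of positions, called anchors, that aligns *every* long common substring. Building such a set in small space is hard, and we do not attempt it.

Instead, we label each window of the text by its largest substring of bounded length, and compare the labels with a sampled median. The outcome changes at only a few positions, and we use these as anchors. A common substring that contains a change is aligned by them. Otherwise its labels are all below, all above, or all equal to the median. The first two cases are subproblems of half the size. In the third, three extra anchors per region suffice.

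| Task | Proof in [2] | This proof |
|---|---|---|
| Choosing anchors | Deterministic and randomized partitioning sets [4] | Comparison with a median |
| Finding the best pair of anchors | Sparse suffix tree [4] and Two String Families LCP [6] | Two sorts and a staircase walk |
| Periodic text | Enumeration of runs and their Lyndon roots | Three occurrences of the median |
| Very small space | A second algorithm | No special treatment |

We use two classical results without proof.

* **Selection [5].** The median of $N$ items can be found with $O(N)$ comparisons, time and space.
* **Maximal suffix [9, 8].** The lexicographically largest suffix of a read-only string can be found in linear time and $O(1)$ space, using letter comparisons.

**Credit.** The use of anchors, the leftmost-occurrence argument in Lemma 4, and the outer loop in Section 5 follow [2]. Labelling a window by an extremal substring is the idea behind minimizers [14, 16]. Lemma 1 uses multikey quicksort [3] and the folklore staircase search. Lemma 2 is a special case of string range matching [11], solved by the constant-space scan of Crochemore [7] and Rytter [15].

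## 2. Two subroutines

Positions start at 0, and $U[i..j)$ denotes $U[i]\cdots U[j-1]$. Strings are ordered lexicographically, with a proper prefix smaller than the whole string. A *fragment* is an occurrence of a substring in $S_1$ or $S_2$, stored by its endpoints. A string $U$ has *period* $p\ge1$ if $U[i]=U[i+p]$ whenever both sides are defined. If two fragments with period $p$ overlap in at least $p$ positions, then their union has period $p$.

Let $A$ be a set of positions of $S_1$ and $S_2$. We say that $A$ *anchors* a string $W$ if, for some offset $0\le t<|W|$, there are occurrences of $W$ at $i_1$ in $S_1$ and at $i_2$ in $S_2$ such that $A$ contains position $i_1+t$ of $S_1$ and position $i_2+t$ of $S_2$.

**Lemma 1.** *Given $A$ and an integer $R\ge1$, one can find a common substring $G$ such that $|G|\ge\min(|W|,R)$ for every $W$ anchored by $A$. This takes $O(1+|A|R+|A|\log|A|)$ time and $O(1+|A|)$ space.*

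*Proof.* If $A$ is empty, return the empty string. The *right context* of a position consists of the $R$ letters starting there. Its *left context* consists of the $R$ letters before it, read backwards. Contexts are cut short at the ends of the string.

Sort $A$ once by left contexts and once by right contexts, as follows. Split the current group three ways around the median of its current letters, and advance to the next letter in the middle group. The end of a context counts as the smallest letter, and finished contexts drop out. In each step, a context either advances or moves to a group of at most half the size. Hence sorting takes $O(|A|(R+\log|A|))$ time. The pending groups are disjoint, so it takes $O(|A|)$ space. Then compute naively the longest common prefix of each pair of neighbours in the two lists.

Call $(u,v)\in\{0,\dots,R\}^2$ *feasible* if some anchor in $S_1$ and some anchor in $S_2$ share the first $u$ letters of their left contexts and the first $v$ letters of their right contexts. Such a pair of anchors gives a common substring of length $u+v$.

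Feasibility can be tested in $O(|A|)$ time. Cut the left list into groups wherever neighbours share fewer than $u$ letters, and cut the right list likewise using $v$. Radix sort the anchors by their two group numbers, and look for a tie between an anchor in $S_1$ and one in $S_2$.

Start at $(u,v)=(R,0)$. While $u\ge0$ and $v\le R$, test $(u,v)$. If it is feasible, record the substring and increase $v$ by one. Otherwise decrease $u$ by one. After these $O(R)$ tests, return the longest recorded substring, or the empty string if there is none.

If $(u^*,v^*)$ is feasible, then so is every coordinatewise smaller pair. Thus $u$ cannot drop below $u^*$ while $v\le v^*$, and the walk records some $(u,v^*)$ with $u\ge u^*$. Finally, if $W$ is anchored at offset $t$, then $(\min(t,R),\min(|W|-t,R))$ is feasible, and its sum is at least $\min(|W|,R)$. ∎

A nonempty string $x$ is *self-maximal* if none of its substrings is larger than $x$.

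**Lemma 2.** *Given a self-maximal string $x$ and a string $F$, one can list from left to right all positions $i$ with $F[i..|F|)\ge x$, each with the length $j$ of the longest common prefix of $F[i..|F|)$ and $x$. This takes $O(|F|)$ time and $O(1)$ space.*

*Proof.* Let $p_j$ be the smallest period of $x[0..j)$, so $p_0=p_1=1$. We claim that for $1\le j<|x|$,

$$p_{j+1}=\begin{cases}p_j&\text{if }x[j]=x[j-p_j],\\ j+1&\text{otherwise.}\end{cases}\tag{3}$$

The first case is clear. For the second, put $p=p_j$ and $q=p_{j+1}\ge p$, and suppose $q\le j$. By self-maximality, if $x[d..e)$ is a prefix of $x$ and $e<|x|$, then $x[e]\le x[e-d]$. Both $x[p..j)$ and $x[q-p..j-p)=x[q..j)$ are prefixes of $x$. Therefore
$$x[j]\le x[j-p]\le x[j-q]=x[j],$$
so we are in the first case. This proves (3). It follows that if $p_j=p$, then $p_{j'}=p$ for all $p\le j'\le j$.

The scan maintains $(i,j,p)$ with $F[i..i+j)=x[0..j)$ and $p=p_j$, starting from $(0,0,1)$. While $i<|F|$, it repeats two steps.

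1. Increase $j$ as long as the match continues, updating $p$ by (3). Report $(i,j)$ if $j=|x|$, or if $F[i+j]$ exists and exceeds $x[j]$.
2. Increase $i$ by $p$. If $j\ge2p$, decrease $j$ by $p$. Otherwise set $(j,p)=(0,1)$.

Step 2 preserves the invariant, because $p_{j-p}=p$ when $j\ge2p$.

At a skipped position $i+d$, where $0<d<p$, the text begins with $x[d..j)$. This string is not a prefix of $x$, as $d<p_j$, and it is not larger than $x$. So it has the smaller letter at its first mismatch with $x$, and the position is rightly skipped.

Every extension and every execution of step 2 increases $2i+j$, which never exceeds $2|F|$. ∎

## 3. Splitting around a pivot

Fix an integer $\tau\ge1$, the *scale*, and put $k=2\tau+1$. A fragment is *long* if its length is at least $6\tau$. A *window* is a fragment of length $3\tau$.

The *key* of a window is its largest substring of length at most $k$. This is its largest suffix, truncated to at most $k$ letters, so it can be computed in $O(\tau)$ time and $O(1)$ space. By definition, every key is self-maximal.

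Fix a key $x$, the *pivot*. A window has type *low*, *tied* or *high* according as its key is smaller than, equal to, or larger than $x$. The type depends only on the letters of the window.

List the windows of a long fragment $F$ from left to right, and cut the list wherever the type changes. The fragment covered by each part is a *stretch* of $F$, and it inherits the type of that part. Stretches overlap, but each window of $F$ lies in exactly one of them. The *anchors of $F$* are:

* **(a)** the starting position of every stretch other than the first;
* **(b)** in every long tied stretch, the starting positions of the first, second and last occurrences of $x$.

The occurrences in (b) exist because a long stretch contains two disjoint windows.

**Lemma 3.** *A long fragment $F$ has $O(|F|/\tau)$ stretches and anchors. They can be computed, together with the types of the stretches, in $O(|F|)$ time and $O(|F|/\tau)$ space.*

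*Proof.* Run Lemma 2 on $F$. A reported pair $(i,j)$ is an occurrence of $x$ if $j=|x|$. The shortest substring that starts at $i$ and exceeds $x$ is $F[i..i+j+1)$, provided this fits in $F$. Call it a *witness* if its length is at most $k$. A window is high exactly when it contains a witness. It is tied exactly when it contains an occurrence of $x$ but no witness.

A window contains a given fragment $F[i..i+h)$ with $h\le k$ exactly when it starts in $[i+h-3\tau,\ i]$. This interval has at least $\tau$ integers and lies within $[-3\tau,|F|]$.

Keep the union of these intervals as a stack of disjoint intervals, with one stack for witnesses and one for occurrences. Right endpoints arrive in increasing order, so each insertion takes amortized constant time. Every stored interval has at least $\tau$ integers, so the stacks always have size $O(|F|/\tau)$. The type can change only at the boundaries of the final intervals, and merging the two lists gives the stretches.

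There are $O(|F|/\tau)$ stretches, and consecutive ones overlap in $3\tau-1$ positions. Their total length is therefore $O(|F|)$. Running Lemma 2 on each long tied stretch gives the anchors (b). ∎

**Lemma 4.** *Let $W$, with $|W|\ge6\tau$, occur in a fragment $F_1$ of $S_1$ and in a fragment $F_2$ of $S_2$. Then the anchors of $F_1$ and $F_2$ anchor $W$, or $W$ occurs in a stretch of $F_1$ and a stretch of $F_2$ that are both low or both high.*

*Proof.* Suppose the windows at offsets $t-1$ and $t$ of $W$ have different types. Then offset $t$ is an anchor of kind (a) in both occurrences, and we are done.

Otherwise all windows of $W$ have one type, and both occurrences lie in long stretches of that type. Only the tied case remains. It suffices to find an offset, depending only on $W$ and $x$, such that every tied stretch $E$ containing $W$ has an occurrence of $W$ with an anchor at that offset.

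First, $|x|=k$. Indeed, take an occurrence of $x$ in the first window of $E$, and let $c$ be the next letter. If $|x|<k$, then $xc$ has length at most $k\le3\tau$ and lies in the first or second window of $E$. Since $xc>x$, that window would be high.

Let $o_1<\dots<o_r$ be the starting positions of $x$ in $E$. We have $o_{i+1}-o_i\le\tau$, since otherwise the window starting at $o_i+1$ would lie in $E$ and contain no occurrence of $x$. The difference $o_2-o_1$ is a period of $x$, so the smallest period $p$ of $x$ satisfies
$$p\le o_2-o_1\le\tau.$$
Consecutive occurrences overlap in at least $k-\tau>p$ positions. Hence $E[o_1..o_r+k)$ has period $p$.

Let $V$ be the suffix of $W$ that starts at the last occurrence of $x$ in $W$.

*Case 1: $V$ does not have period $p$.* In an occurrence of $W$ in $E$, the suffix $V$ starts at some $o_i$. If $i<r$, then $V$ does not contain the occurrence at $o_r$. It then lies inside $E[o_1..o_r+k)$ and has period $p$, a contradiction. So the last occurrence of $x$ in $W$ falls on the anchor $o_r$.

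*Case 2: $V$ has period $p$.* Take the leftmost occurrence of $W$ in $E$. The text from $o_1$ to the end of this occurrence has period $p$, because $V$ overlaps $E[o_1..o_r+k)$ in at least $k$ positions. If $W$ started at or after $o_2\ge o_1+p$, it would also occur $p$ positions earlier in $E$. So $W$ starts before $o_2$, and the first occurrence of $x$ in $W$ falls on one of the anchors $o_1,o_2$.

In both cases the offset depends only on $W$ and $x$. ∎

## 4. The recursion

A *block* is a window whose starting position in $S_1$ or $S_2$ is a multiple of $3\tau$. The blocks of a list $\mathcal F$ of fragments are the blocks contained in its members, counted separately for each member.

> **Solve**$(\mathcal F,\tau)$
>
> 1. Discard the members of $\mathcal F$ that are not long. If none remain, return the empty string.
> 2. Let the pivot $x$ be the median of the keys of the blocks of $\mathcal F$.
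> 3. Apply Lemma 3 to every member. Let $A$ be the set of all anchors, and let $\mathcal F_{\rm low}$ and $\mathcal F_{\rm high}$ be the lists of low and high stretches.
> 4. Compute $G$ by Lemma 1, with anchors $A$ and $R=12\tau$.
> 5. If $|G|\ge12\tau$, *double*: return the longer of $G$ and Solve$(\mathcal F,2\tau)$.
> 6. Otherwise, *split*: return the longest of $G$, Solve$(\mathcal F_{\rm low},\tau)$ and Solve$(\mathcal F_{\rm high},\tau)$.

**Lemma 5.** *Let $\mathcal F$ be a list of nonempty fragments of total length $m$. Then Solve$(\mathcal F,\tau)$ takes $O(m\log(2+m/\tau))$ time and $O(1+m/\tau)$ space. It returns a common substring of $S_1$ and $S_2$. This substring is at least as long as every $W$ with $|W|\ge6\tau$ that occurs both in a member from $S_1$ and in a member from $S_2$.*

*Proof.* For any call, let $N$ be its number of blocks after step 1. Let $N_0\le m/(3\tau)$ be this number for the initial call. Below, $\mathcal F$ and $\tau$ refer to the call under discussion, after step 1.

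A long fragment contains $b\ge1$ blocks and has length less than $3\tau(b+2)\le9b\tau$. So $\mathcal F$ has at most $N$ members, of total length at most $9N\tau$. Lemma 3 then gives $O(N)$ stretches and $|A|=O(N)$.

**Depth.** Every child call has at most $N/2$ blocks. For a split, this holds because the children receive only low blocks and only high blocks, respectively, and $x$ is the median. For a doubling, it holds because each block at scale $2\tau$ is the union of two blocks at scale $\tau$. The depth is therefore $O(\log(2+N_0))$. Moreover, in both cases the sum of $N\tau$ over the children is at most its value at the parent.

**Correctness.** Every output is a common substring. For the length guarantee we use induction on the recursion. Members containing $W$ survive step 1.

Suppose the call doubles. If $|W|<12\tau$, then $|G|>|W|$. Otherwise the induction hypothesis applies to the child.

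Suppose the call splits. If $A$ anchors $W$, then $12\tau>|G|\ge\min(|W|,12\tau)$, so $|G|\ge|W|$. Otherwise, by Lemma 4, the induction hypothesis applies to one of the two children.

**Space.** A call stores $O(N+1)$ words, as keys and stretches are stored by their endpoints. Since $N$ at least halves along the recursion stack, the total is $O(N_0+1)$.

**Time.** Charge step 1 to the parent call; in the initial call it costs $O(m)$. Step 2 computes $N$ keys and makes $O(N)$ comparisons of keys, each in $O(\tau)$ time. By Lemmas 1 and 3, a call therefore costs
$$O(N\tau+|A|\log(2+N_0)),$$
excluding its children. The terms $N\tau$ sum to at most $m$ on each level of the recursion. It remains to show that $|A|$ sums to $O(m)$ over all calls.

Give each call the nonnegative potential
$$\Phi=N+\sum_{F\in\mathcal F}(|F|-3\tau).$$
Initially $\Phi\le2m$. The quantity $|F|-3\tau$ counts the pairs of consecutive windows in $F$. Neither term of $\Phi$ increases from a call to its children taken together, and $\Phi$ drops by $\Omega(|A|)$:

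* A doubling loses at least $N/2$ blocks, and $|A|=O(N)$.
* In a split, each anchor of kind (a) separates a pair of consecutive windows. Each long tied stretch has at most three anchors of kind (b), and it is dropped together with its at least $3\tau\ge3$ pairs.

Summing over all calls gives $\sum|A|=O(m)$. ∎

## 5. Proof of the theorem

Let $\tau_0$ be the least power of two that is at least $n/s$, so that $n\le s\tau_0<2n$. We run rounds with $\tau=\tau_0,\tau_0/2,\dots,1$.

In round $\tau$, a *piece* is a fragment of $S_1$ or $S_2$ that starts at a multiple of $s\tau$ and has length $13s\tau$, cut short at the end of the string. There are $O(n/(s\tau))$ pieces, and every fragment of length at most $12\tau$ lies in one of them. Run Solve$(\{P_1,P_2\},\tau)$ for each piece $P_1$ of $S_1$ and each piece $P_2$ of $S_2$, keeping the longest result. If its length is at least $6\tau$, output it and stop.

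**Correctness.** We show by induction that in every executed round, some pair of pieces shares an LCS of $S_1$ and $S_2$. In the first round the pieces are the whole strings. Suppose the claim holds in round $\tau$. If $L\ge6\tau$, then by Lemma 5 the round outputs an LCS and stops. If $L<6\tau$, the round cannot stop. In that case $L<12(\tau/2)$, so the claim holds in the next round.

If no round stops, then $L\le5$. We then apply Lemma 1 with $R=5$ to each pair of pieces of round $\tau=1$, taking all their positions as anchors. The longest result is an LCS. This takes $O(s)$ space and
$$O\big((n/s)^2\cdot s\log(2s)\big)=O\big(n^2\log(2s)/s\big)$$
time, which is within the claimed bound because $L\le5$.

**Cost of the rounds.** Two pieces have total length at most $26s\tau$. By Lemma 5, round $\tau$ takes $O(s)$ space and time
$$O\Big(\Big(\frac{n}{s\tau}\Big)^2\cdot s\tau\log(2s)\Big)=O\Big(\frac{n^2\log(2s)}{s\tau}\Big).$$
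These bounds form a geometric series, dominated by the last executed round. If that is the first round, then $s\tau\ge n$ and the cost is $O(n\log(2s))$. Otherwise the preceding round did not stop, so $\tau>L/12$ and the cost is $O(n^2\log(2s)/(sL))$. ∎
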